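\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Trigonometric $\vee$-systems with positive multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real trigonometric $\vee$-systems with positive multiplicities, in every rank. The argument rests on the classification of finite Weyl groupoids.
\end{abstract}

\section*{Introduction}

A.P.~Veselov~\cite{V} introduced $\vee$-systems to describe logarithmic solutions of the WDVV equations. Trigonometric solutions attached to root systems were found by R.~Martini and L.~Hoevenaars~\cite{MH}, and they also occur in the quantum cohomology of ADE resolutions~\cite{BG}. M.~Feigin~\cite{F} isolated the underlying notion of a trigonometric $\vee$-system. He showed that the same conditions characterize the generalized Calogero--Moser--Sutherland operators with a factorized eigenfunction, and he classified the systems with at most five vectors. Deformed root systems~\cite{CV,SV} supply examples with continuous parameters. M.~Alkadhem and M.~Feigin~\cite{AF} constructed many more and proved that the class is closed under restriction. To our knowledge no classification beyond five vectors is available, even in the plane. For rational $\vee$-systems the problem is open as well; M.~de Borbon, D.~Panov and A.P.~Veselov~\cite{BPV} recently proved that the known Euclidean list in rank three is complete up to $27$ vectors.

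In this paper we solve the trigonometric problem for real vectors and positive multiplicities, with no bound on the rank or on the number of vectors. Every irreducible system of rank at least two is a restriction of a system in Table~\ref{tab.1}. That table contains a one-parameter family $T(\lambda)$ of rank four which we have not found in the literature. Systems with complex vectors, or with multiplicities of both signs, are not classified here.

The method comes from the theory of Nichols algebras. J.~Wang~\cite{W} classified those of diagonal type and rank three with a finite root system by attaching to them a finite Weyl groupoid, using the classification of M.~Cuntz and I.~Heckenberger~\cite{CH3,CH} to find a point with a good neighborhood, and solving for the labels of the Dynkin diagram at that point. We follow the same three steps. The link to Weyl groupoids is provided by the generalized root systems of I.~Dimitrov and R.~Fioresi~\cite{DF}, which M.~Cuntz and B.~M\"uhlherr~\cite{CM} classified by means of~\cite{CH}. The role of a point is played by an alcove, and the labels are the inner products and the weights of its walls.

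Section~\ref{se:pre} contains the definitions and examples, and Proposition~\ref{prop:grs}, which shows that the vectors of a positive system form a generalized root system. In Section~\ref{se:alc} we bound the number of parameters of a system in terms of a single alcove. In Section~\ref{se:class} we prove the classification, Theorem~\ref{thm:main}, and specialize it to high rank in Corollary~\ref{cor}.

Throughout, sets of vectors are symmetric under $\gamma\mapsto-\gamma$, and we often list only one vector of each pair.

\section{Preliminaries}\label{se:pre}

\subsection{Trigonometric $\vee$-systems and restrictions}

Let $R=-R$ be a finite set of nonzero vectors spanning a Euclidean space $E$. Proportional vectors are allowed. Let $c:R\to\R$ be an even function, the \textbf{multiplicity}. For linearly independent $\alpha,\beta\in R$, the set $R\cap(\beta+\Z\alpha)$ is the \textbf{$\alpha$-string} through $\beta$. We call $(R,c)$ a \textbf{trigonometric $\vee$-system}, or briefly a \textbf{system}, if
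\begin{equation}\label{eq:S}
\sum_{\gamma\in R\cap(\beta+\Z\alpha)}c_\gamma\,(\alpha,\gamma)=0
\end{equation}
for all such $\alpha,\beta$. Its \textbf{rank} is $\dim E$. It is \textbf{positive} if $c>0$, and \textbf{irreducible} if $R$ is not the union of two nonempty mutually orthogonal subsets. Two systems are \textbf{similar} if they agree after an isometry and positive rescalings of the inner product and of $c$.

\begin{remark}
By~\eqref{eq:S}, every $\alpha\in R$ is an eigenvector of the symmetric operator $x\mapsto\sum_\gamma c_\gamma(x,\gamma)\gamma$. For an irreducible positive system this operator is therefore a positive scalar. Hence the inner product is, up to a factor, the canonical one used in~\cite{F,AF}, and the two definitions agree.
\end{remark}

Let $F\subset E$ be spanned by a subset of $R$, and let $\pi$ be the orthogonal projection onto $F^\perp$. The \textbf{restriction} of $(R,c)$ along $F$ is the set $\pi(R)\setminus\{0\}$ with the multiplicities $\bar c_\nu=\sum_{\pi\gamma=\nu}c_\gamma$. We allow $F=0$. The next lemma is due to Alkadhem and Feigin~\cite{AF}; we include the short proof.

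\begin{lemma}\label{lem:res}
A restriction of a system is a system.
\end{lemma}
\begin{proof}
Let $\pi\alpha,\pi\beta$ be linearly independent. The preimage in $R$ of the $\pi\alpha$-string through $\pi\beta$ is $S=R\cap(\beta+\Z\alpha+F)$. It is a union of $\alpha$-strings, and also a union of $\theta$-strings for each $\theta\in R\cap F$. So $\sum_{\gamma\in S}c_\gamma\gamma$ is orthogonal to $\alpha$ and to $F$, hence to $\pi\alpha$.
\end{proof}

\begin{lemma}\label{lem:ex}
Each entry of Table~\ref{tab.1} is a system, for all values of the parameters.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:S} holds for $\alpha$ whenever the reflection in $\alpha$ preserves $c$ and each $\alpha$-string. This settles $F_4$, $E_6$, $E_7$, $E_8$. In the other rows it leaves one kind of vector $\alpha$. Up to sign changes and permutations, the strings not orthogonal to $\alpha$ are the following.
\begin{center}\small
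\begin{tabular}{l|l|l}
 & $\alpha$ & strings\\ \hline
$A_n$ & $e_i-e_j$ & $\{e_j-e_k,\,e_i-e_k\}$\\
$BC_n$ & $e_i-e_j$ & $\{e_j\pm e_k,\,e_i\pm e_k\}$, $\{e_j,e_i\}$, $\{2e_j,\,e_i+e_j,\,2e_i\}$\\
$D$ & $e_1+e_2+e_3$ & $\{2e_i,\,2e_i-\alpha\}$\\
$T$ & $u_1+v_1$ & $\{\gamma,\gamma-\alpha\}$ for $\gamma=u_1-u_2,\ v_1-v_2,\ -u_2-v_2$\\
$AB$ & $\frac12(e_1+e_2+e_3+e_4)$ & $\{\gamma,\gamma-\alpha\}$ for $\gamma=e_1,\ e_1+e_2,\ e_4$\\
$G$ & $u_1+e$ & $\{\gamma,\gamma-\alpha\}$ for $\gamma=u_1-u_2,\ -u_2,\ u_1,\ 2e$
\end{tabular}
\end{center}
Substitution gives~\eqref{eq:S} in each case. For instance, the three sums for $T(\lambda)$ are
\[
\tfrac{2\lambda-1}{3}\cdot\tfrac32-(\lambda-\tfrac12),\qquad
\tfrac{2-\lambda}{3\lambda}\cdot\tfrac{3\lambda}2-(1-\tfrac\lambda2),\qquad
\tfrac{1+\lambda}2-\tfrac{1+\lambda}2 .\qedhere
\]
\end{proof}

\subsection{Generalized root systems}

A finite spanning subset $\Phi$ of a Euclidean space is a \textbf{generalized root system}~\cite{DF} if the following hold for all $\alpha,\beta\in\Phi$:
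\begin{enumerate}\itemsep=0pt
\item[(1)] if $(\alpha,\beta)>0$ then $\alpha-\beta\in\Phi$, and if $(\alpha,\beta)<0$ then $\alpha+\beta\in\Phi$;
\item[(2)] if $(\alpha,\beta)=0$, then $\alpha+\beta\in\Phi$ if and only if $\alpha-\beta\in\Phi$.
\end{enumerate}
For a crystallographic root system $\Delta$ and a set $J$ of simple roots, the \textbf{quotient} $\Delta/J$ is the set of nonzero projections of roots to $J^\perp$. Up to isometry it depends only on the conjugacy class of $J$, which we denote by its Dynkin type. A quotient of a quotient is again a quotient.

\begin{theorem}[\cite{CM}]\label{thm:CM}
Let $\Phi$ be an irreducible generalized root system of rank at least two. Then some linear isomorphism maps $\Phi\setminus\{0\}$ onto a quotient of an irreducible crystallographic root system.
\end{theorem}

The isomorphism need not respect the inner products. The following proposition makes this theorem available to us.

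\begin{prop}\label{prop:grs}
If $(R,c)$ is an irreducible positive system of rank at least two, then $R\cup\{0\}$ is a generalized root system.
\end{prop}
\begin{proof}
By~\eqref{eq:S} and positivity, an $\alpha$-string that contains a vector with positive product with $\alpha$ also contains one with negative product. Since $R=-R$, it suffices to check one half of each axiom.

Step 1. Let $\alpha,\beta$ be linearly independent with $(\alpha,\beta)>0$. We claim that $\alpha-\beta\in R$. Otherwise choose a counterexample with $|\alpha|\ge|\beta|$ and $|\alpha|$ maximal. There is $k\ge1$ with $\gamma=k\alpha-\beta\in R$. Take the least one; then $k\ge2$. Now
\[
|\gamma|>k|\alpha|-|\beta|\ge|\alpha|,\qquad (\gamma,\alpha)\ge k|\alpha|^2-|\alpha||\beta|>0 .
\]
By maximality the pair $\gamma,\alpha$ is not a counterexample. So $(k-1)\alpha-\beta\in R$, contrary to the choice of $k$.

Step 2. Let $(\alpha,\beta)=0$ and $\alpha+\beta\in R$. Since $(\alpha,\alpha+\beta)>0$, we have $k\alpha-\beta\in R$ for some $k\ge1$. Repeated use of Step~1 gives $\alpha-\beta\in R$.

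Step 3. Let $\alpha,t\alpha\in R$ with $0<t<1$. By irreducibility there is a vector $\gamma+s\alpha\in R$ with $0\ne\gamma\perp\alpha$ and $s>0$. For this $\gamma$ choose $s>0$ minimal. By Step~1, both $\gamma+(s-t)\alpha$ and $\gamma+(s-1)\alpha$ lie in $R$, and so $s\le t$. These two vectors are linearly independent, and their product is $|\gamma|^2+(t-s)(1-s)|\alpha|^2>0$. By Step~1 their difference $(1-t)\alpha$ lies in $R$.
\end{proof}

In particular, if $\alpha,\beta\in R$ are linearly independent and neither $\alpha+\beta$ nor $\alpha-\beta$ lies in $R$, then $(\alpha,\beta)=0$.

The quotients of the classical root systems are the root systems $A_n$ and the sets
\begin{equation}\label{eq:cl}
\{e_i\pm e_j\mid i<j\le n\}\cup\{2e_i\mid i\in K\}\cup S,\qquad S=\emptyset\ \text{ or }\ S=\{e_1,\dots,e_n\},
\end{equation}
with $K\subset\{1,\dots,n\}$. We call all of these \textbf{classical}.

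The extended Dynkin diagram of $E_6$, $E_7$ or $E_8$ has a branch node $o$ and three arms. We name every other node by its arm and by its coefficient $n_i$ in the null root, and list each arm starting from $o$:
\[
\begin{array}{lllll}
E_6: & n_o=3, & a_2,a_1; & b_2,b_1; & d_2,d_1;\\
E_7: & n_o=4, & a_3,a_2,a_1; & b_3,b_2,b_1; & d_2;\\
E_8: & n_o=6, & a_5,a_4,a_3,a_2,a_1; & b_4,b_2; & d_3.
\end{array}
\]
The extending node is $a_1$. The conjugacy classes of subsets $J$ are listed in~\cite[Appendix~C]{OT}. They are determined by their types, except that $E_7$ has two classes of each of the types $A_1^3$, $A_1A_3$, $A_5$. We write
\[
(A_1^3)'=\{a_2,b_3,b_1\},\quad (A_1^3)''=\{d_2,b_3,b_1\},\quad (A_1A_3)'=\{a_2,b_3,b_2,b_1\}.
\]
The other class of type $A_1A_3$ contains $(A_1^3)''$.

\begin{lemma}\label{lem:iso}
As sets of vectors, up to linear isomorphism:
\begin{enumerate}\itemsep=0pt
\item[(1)] $E_6/A_2$, $E_7/A_3$ and $E_8/A_5$ are the sets underlying $T$, $AB$ and $G$;
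\item[(2)] $E_6/A_3$, $E_7/D_4$ and $E_8/D_6$ are classical;
\item[(3)] $E_7/A_4\cong E_6/A_1A_2$ and $E_8/A_6\cong E_7/A_2A_3$;
\item[(4)] $E_7/(A_1^3)''\cong E_8/D_4\cong F_4$ and $E_6/A_2^2\cong E_8/E_6\cong G_2$;
\item[(5)] $E_6/A_1^2A_2$ lies on exactly five lines.
\end{enumerate}
\end{lemma}
\begin{proof}
The three arms form a subsystem of type $A_2^3$, $A_3^2A_1$ or $A_5A_2A_1$. The remaining roots are, up to sign, the weights of
\[
(3,3,3),\qquad (4,4,2)+(6,6,1),\qquad (6,3,2)+(15,\bar3,1)+(20,1,2),
\]
respectively. Projecting along the first factor gives~(1). The two summands of $E$ in Table~\ref{tab.1} are spanned by the other two factors.

For~(2), project $T$ along $u_1+v_1$, $AB$ along $e_1$, and $G$ along $u_1$. The results are the set~\eqref{eq:cl} with $n=3$, $|K|=2$, $S=\emptyset$, and the root systems $C_3$ and $BC_2$.

For~(3), the projections of $AB$ along $\frac12(e_1+e_2+e_3+e_4)$ and of $T$ along $v_1-v_2$ both have the form $\{x_i,\ x_i\pm x_j,\ x_1+x_2+x_3\}$ with $i<j\le3$. The projections of $G$ along $u_1+e$ and of $AB$ along $e_1-e_2,\,e_2-e_3$ both consist of $G_2$ and the double of one short root.

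The statements in~(4) are standard. For~(5), the projection of $T$ along $u_1-u_2,\,v_1-v_2$ has the form $\{x,\,2x,\,y-x,\,y,\,y+x,\,y+2x\}$.
\end{proof}

\section{Alcoves and good neighborhoods}\label{se:alc}

In this section $\Delta$ is $E_6$, $E_7$ or $E_8$, and $R=\Delta/J$ has rank at least two. We regard $R$ as a subset of a vector space $E$. An inner product on $E$ is \textbf{admissible} if it makes $(R,c)$ a system for some $c>0$. The inner product inherited from $\Delta$ is admissible by Lemma~\ref{lem:res}. Let $e(R)$ be the dimension of the linear span of the admissible inner products. Let $f(R)$ be the maximum, over the admissible inner products, of the dimension of the space of real solutions $c$ of~\eqref{eq:S}.

The hyperplanes $\gamma=k$, with $\gamma\in R$ and $k\in\Z$, form the restriction of the affine Weyl arrangement to $E^*$. Its chambers, the \textbf{alcoves}, are faces of Weyl alcoves. Thus an alcove is a simplex whose walls are indexed by a set $I$ of nodes of the extended diagram, its \textbf{marking}. The unmarked nodes form a diagram of the type of $J$. The inward affine equations of the walls have linear parts $\alpha_i\in R$, $i\in I$, which span $E$ and satisfy
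\begin{equation}\label{eq:null}
\sum_{i\in I}n_i\alpha_i=0 .
\end{equation}
Conversely, let $I$ be a set of at least three nodes with $\gcd(n_i\mid i\in I)=1$. The affine span of the corresponding face of the fundamental alcove contains a coweight. Translating this coweight to the origin shows that $I$ is a marking for a quotient $\Delta/J$, where $J$ has the type of the unmarked nodes. If $a_1\in I$, then $J$ is the set of unmarked nodes itself. All markings used below satisfy the gcd condition.

Two nodes $i,k\in I$ are \textbf{adjacent}, and form an \textbf{edge} of $I$, if no other marked node lies on the path between them. The hyperplanes containing the intersection of the walls $i$ and $k$ come from the roots of the finite diagram formed by $i$, $k$ and the unmarked nodes. If $i,k$ are not adjacent, there are just two such hyperplanes. Then the $\alpha_i$-string through $\alpha_k$ is $\{\alpha_k\}$, so $(\alpha_i,\alpha_k)=0$ for every admissible inner product. By~\eqref{eq:null}, an admissible inner product is therefore a linear function of the numbers
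\[
x_{ik}=-(\alpha_i,\alpha_k),\qquad \{i,k\}\ \text{an edge of }I .
\]
For the inherited inner product these numbers are positive.

We recall the rule for crossing a wall $j\in I$, see~\cite{H,IW}. Let $K_j$ be the component of $j$ in the diagram formed by $j$ and the unmarked nodes, and let $j^*$ be the image of $j$ under the opposition involution of $K_j$. Applying the longest element of the Weyl group of $K_j$ shows that the neighboring alcove has the marking $(I\setminus\{j\})\cup\{j^*\}$. Its walls have the linear parts $-\alpha_j$ at $j^*$ and $\alpha_i+t_i\alpha_j$ at $i\in I\setminus\{j\}$. Here $t_i$ is a positive integer if $i$ is adjacent to $j$, and is zero otherwise. If $K_j$ has type $A$ and $i$ is attached to one of its ends, then $t_i=1$.

\begin{defn}\label{def:tight}
Let $j\in I$ be adjacent to exactly two nodes $i,k$. We call $j$ \textbf{tight} if $j^*$ lies on the path from $i$ to $k$ and, possibly after exchanging $i$ and $k$, one of the following holds.
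\begin{enumerate}\itemsep=0pt
\item[(1)] $K_j$ has type $A$, the node $i$ is attached to one of its ends, and $n_i\ne n_j$.
\item[(2)] $n_i$ does not divide $n_j$.
\end{enumerate}
\end{defn}

Such a node $j$ is automatically tight if $K_j$ is contained in an arm.

\begin{defn}
An edge $\{i,k\}$ is \textbf{odd} if an odd number of hyperplanes contain the intersection of the walls $i$ and $k$.
\end{defn}

Consider the component of $i,k$ in the diagram formed by $i$, $k$ and the unmarked nodes; we call it the component of the edge. If both nodes have coefficient $1$ in its highest root, as is always the case in type $A$, then there are three hyperplanes. If it has type $E_6$ with unmarked part $A_1^2A_2$, there are five by Lemma~\ref{lem:iso}(5).

\begin{defn}
An alcove has a \textbf{good neighborhood}, and its marking is \textbf{good}, if the marking contains $o$ and at least two of the three nodes joined to $o$ in the extended diagram.
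\end{defn}

\begin{lemma}\label{lem:e}
If $j$ is tight and adjacent to $i,k$, then the ratio $x_{ij}:x_{jk}$ is the same for all admissible inner products.
\end{lemma}
\begin{proof}
The nodes $i,k$ are non-adjacent both before and after crossing the wall $j$. Hence $\alpha_i\perp\alpha_k$ and $\alpha_i+t_i\alpha_j\perp\alpha_k+t_k\alpha_j$. Together with~\eqref{eq:null} this gives
\[
t_kx_{ij}+t_ix_{jk}=t_it_k|\alpha_j|^2,\qquad n_ix_{ij}+n_kx_{jk}=n_j|\alpha_j|^2 .
\]
These equations are proportional only if $n_j=t_in_i=t_kn_k$, which Definition~\ref{def:tight} excludes. So their solutions form a line.
\end{proof}

The reflection rule in the next proof is the one familiar from inscribed zonotopes~\cite{MS}.

\begin{lemma}\label{lem:f}
For any marking $I$ of $R$, the number $f(R)$ is at most the number of components of the graph on $I$ formed by the odd edges.
\end{lemma}
\begin{proof}
Fix an admissible inner product and a real solution $c$ of~\eqref{eq:S}. For a hyperplane $H$ of the arrangement put $z_H=\frac12\sum c_\gamma|\gamma|$, the sum over all $\gamma\in R$ that take a constant integer value on $H$. These numbers determine $c$. Indeed, let $\alpha$ be the shortest vector of $R$ on its line. The others are integer multiples of $\alpha$ by Proposition~\ref{prop:grs}. The hyperplane $\alpha=1/k$ has $z_H=\sum_{k\mid l}l\,c_{l\alpha}|\alpha|$, and this system of equations is triangular.

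Let $X$ be a face of codimension two, contained in $N$ hyperplanes. Let $R_X$ be the set of vectors in $R$ that take a constant integer value on $X$. It spans a plane. For each of the $2N$ sectors $C$ around $X$ put
\[
\rho_C=\tfrac12\sum c_\gamma\gamma,
\]
the sum over those $\gamma\in R_X$ for which $\gamma-\gamma(X)$ is positive on $C$. Let $H$ be a wall of $C$ with inward unit normal $\nu$, and let $\alpha\in R_X$ be parallel to $\nu$. The vectors in this sum that are not parallel to $\nu$ form a union of $\alpha$-strings. So~\eqref{eq:S} gives $2(\rho_C,\nu)=z_H$. The sector $C'$ on the other side of $H$ has
\[
\rho_{C'}=\rho_C-z_H\nu=\rho_C-2(\rho_C,\nu)\nu,
\]
which is the reflection of $\rho_C$ in $\nu$.

Hence the values of $z$ on the two walls of $C$ determine $\rho_C$, and then the values of $z$ on all hyperplanes through $X$. Every wall of a neighbor of an alcove contains a face of codimension two of that alcove. By induction along galleries, the linear map $c\mapsto(z_i)_{i\in I}$, given by the walls of one alcove, is injective.

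Finally, let $X$ correspond to an odd edge $\{i,k\}$. Passing from $C$ to the opposite sector maps $\rho_C$ to $-\rho_C$ by a product of $N$ reflections of the plane. As $N$ is odd, this product is a reflection. So $\rho_C$, and with it $(z_i,z_k)$, lies on a line that does not depend on $c$. A positive solution exists, so this line is spanned by a vector with both entries positive. Thus $z_i$ and $z_k$ determine each other.
\end{proof}

\begin{prop}\label{prop:good}
Assume that some alcove of $R$ has a good neighborhood, with marking $I$. Then $f(R)=1$ and $e(R)\le2$. If moreover $I$ meets all three arms, then $e(R)=1$.
\end{prop}
\begin{proof}
The component of every edge has type $A$. So all edges are odd, and $f(R)=1$ by Lemma~\ref{lem:f}. Every node other than $o$ that lies on two edges is tight. By Lemma~\ref{lem:e}, an admissible inner product is a linear function of the numbers $x_{io}$. If one arm is unmarked, there are two of them.

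Otherwise $o$ is adjacent to three nodes $i,k,l$, where $k,l$ are joined to $o$ in the diagram. Then $K_o$ has type $A$, we have $t_i=t_k=t_l=1$, and $o^*$ separates $i$ from both $k$ and $l$. As in Lemma~\ref{lem:e} we obtain
\[
x_{io}+x_{ko}=x_{io}+x_{lo}=|\alpha_o|^2,\qquad n_ix_{io}+n_kx_{ko}+n_lx_{lo}=n_o|\alpha_o|^2 .
\]
Hence $x_{ko}=x_{lo}$ and $(n_k+n_l-n_i)x_{io}=(n_k+n_l-n_o)|\alpha_o|^2$. The last equation is nontrivial because $n_i\neq n_o$. So the solutions form a line.
\end{proof}

\section{The classification result}\label{se:class}

A positive system is an orthogonal union of irreducible ones, and in rank one condition~\eqref{eq:S} is empty. The following theorem therefore describes all positive systems.

\begin{theorem}\label{thm:main}
Let $R=-R$ be an irreducible finite set of nonzero vectors spanning a Euclidean space of dimension at least two, and let $c:R\to\R_{>0}$ be even. The following are equivalent.
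\begin{enumerate}\itemsep=0pt
\item[(1)] $(R,c)$ is a trigonometric $\vee$-system.
\item[(2)] $(R,c)$ is similar to a restriction of a system in Table~\ref{tab.1}, with the vectors of multiplicity zero omitted.
\end{enumerate}
In this case $R$ is linearly isomorphic to a quotient of a crystallographic root system.
\end{theorem}

\begin{remark}
In~(2) only the restricted multiplicities are required to be positive, not those of the system being restricted. All multiplicities of $T(\lambda)$, $AB(\lambda)$ and $G(\lambda)$ are positive for $\frac12<\lambda<2$, $1<\lambda<3$ and $\frac12<\lambda<1$, respectively. The families $D$, $AB$ and $G$ come from the exceptional Lie superalgebras~\cite{SV}, and the families $A_n$ and $BC_n$ appear in~\cite{CV,AF}. The planar restriction of $T(\lambda)$ in Lemma~\ref{lem:iso}(5) appears in~\cite{AF}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
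(2)$\Rightarrow$(1) follows from Lemmas~\ref{lem:res} and~\ref{lem:ex}.

(1)$\Rightarrow$(2). By Proposition~\ref{prop:grs} and Theorem~\ref{thm:CM}, the set $R$ is linearly isomorphic to a quotient of a root system. By Lemma~\ref{lem:iso}(4), it is classical or a quotient of $E_6$, $E_7$ or $E_8$. It remains to find the inner product and the multiplicities.

\medskip
Case (a). Let $R=A_n$, and put $\alpha_i=e_i-e_{i+1}$ with indices modulo $n+1$. By Proposition~\ref{prop:grs}, consecutive $\alpha_i$ have negative product and all other pairs are orthogonal. Define $m_i>0$ by $1/m_i=-(\alpha_{i-1},\alpha_i)$. Since $\sum\alpha_i=0$, the inner product is the one in Table~\ref{tab.1}. The strings $\{e_j-e_k,e_i-e_k\}$ show that $c_{e_i-e_k}/m_i$ does not depend on $i$. So $c_{e_i-e_k}$ is proportional to $m_im_k$, and the system is similar to $A_n(m)$.

\medskip
Case (b). Let $R$ be a set~\eqref{eq:cl} that is not of type $A$. We write $B_2$ as $C_2$, so that we may assume $1\in K$ if $n=2$.

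Case $b_1$. Let $n=3$, $S=\emptyset$ and $|K|=1$. After a change of basis, $R=\{2e_i,\ e_1\pm e_2\pm e_3\}$. The vectors $2e_i$ are pairwise orthogonal, since their sums and differences are not in $R$. The $2e_i$-strings show that the four vectors $e_1\pm e_2\pm e_3$ have the same multiplicity. The strings listed in Lemma~\ref{lem:ex} then determine $c_{2e_i}$. We obtain $D(\lambda_1,\lambda_2,\lambda_3)$.

Case $b_2$. In all other cases the $e_i$ are pairwise orthogonal. To see this, use the following pairs, whose sums and differences are not in $R$. For $n\ge4$ take $e_i\pm e_j$ and $e_k\pm e_l$. For $n=3$ take $e_i\pm e_j$ and $e_k$ or $2e_k$. For $n=2$ take $2e_1$ and $e_2$ or $2e_2$.

Put $m_i=1/|e_i|^2$. Then $c_{e_i\pm e_j}=q\,m_im_j$ for some $q>0$. For $n\ge3$ this follows as in Case~(a), and for $n=2$ from the $2e_1$-string $\{e_2-e_1,e_2+e_1\}$. Rescale so that $q=1$, and give absent vectors the multiplicity zero. The strings $\{e_j,e_i\}$ and $\{2e_j,e_i+e_j,2e_i\}$ show that $c_{e_i}/m_i$ and $2c_{2e_i}/m_i-m_i$ do not depend on $i$. We obtain $BC_n(m;r,s)$.

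\medskip
Case (c). Let $R=\Delta/J$ with $\Delta$ of type $E$. By Lemma~\ref{lem:iso}(2)--(4), we may discard every $J$ that contains a conjugate of
\[
A_3\text{ or }A_2^2\text{ in }E_6;\qquad D_4,\ A_4\text{ or }(A_1^3)''\text{ in }E_7;\qquad D_6\text{ or }A_6\text{ in }E_8 .
\]
Indeed, each of these quotients is classical or is isomorphic to a quotient that we keep. There remain $7$, $12$ and $30$ classes of quotients of rank at least two, for $E_6$, $E_7$ and $E_8$ respectively. They are exactly the classes in the following four subcases.

Case $c_1$. Let $J$ be one of
\[
\begin{array}{ll}
E_6: & \emptyset,\ A_1,\ A_1^2,\ A_1^3;\\
E_7: & \emptyset,\ A_1,\ A_1^2,\ A_2,\ A_1A_2,\ A_2^2,\ (A_1^3)';\\
E_8: & \emptyset,\ A_1,\ A_1^2,\ A_2,\ A_1^3,\ A_1A_2,\ A_3,\ A_1^2A_2,\ A_1A_3,\ A_4,\ A_1A_4 .
\end{array}
\]
We may take $J$ inside $\{a_2,b_1,d_1\}$ for $E_6$, inside $\{a_2,a_3,b_1,b_2\}$ or $\{a_2,b_3,b_1\}$ for $E_7$, and inside $\{a_2,a_3,a_4,a_5,b_2\}$ for $E_8$. The complementary marking is good and meets all three arms. So $e(R)=f(R)=1$ by Proposition~\ref{prop:good}. Hence $(R,c)$ is similar to the restriction of $\Delta$ with constant multiplicities.

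Case $c_2$. Let $J$ be one of
\[
E_6:\ A_2,\ A_1A_2,\ A_1^2A_2;\qquad E_7:\ A_3,\ (A_1A_3)',\ A_2A_3;\qquad E_8:\ A_5,\ A_1A_5 .
\]
These have the good markings
\[
a_1a_2ob_2b_1,\ a_1a_2ob_2,\ a_2ob_2;\qquad a_1a_2a_3od_2,\ a_1a_3od_2,\ a_3od_2;\qquad b_2b_4od_3,\ b_4od_3 ,
\]
in which one arm is unmarked. So $e(R)\le2$ and $f(R)=1$.

By Lemma~\ref{lem:iso}(1), $R$ is a projection of $T$, $AB$ or $G$ along vectors lying in the two summands of Table~\ref{tab.1}, and neither summand is killed. Thus $E$ is a direct sum of two subspaces. The restricted inner product is $q_1+\lambda q_2$, with fixed positive definite forms $q_1,q_2$ on them. It is admissible for an interval of values of $\lambda$. Since $e(R)\le2$, every admissible inner product is a positive multiple of $q_1+\lambda q_2$ for some $\lambda>0$.

For this $\lambda$, the restricted multiplicities from Table~\ref{tab.1} solve~\eqref{eq:S}. They are positive on the vectors that lie in neither subspace, because these come only from vectors of multiplicity $1$. Since $f(R)=1$, the function $c$ is a positive multiple of this solution.

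Case $c_3$. Let $J$ be one of the classes in Table~\ref{tab.2}. The first marking in each row is a path, and all its inner nodes are tight. For the inner nodes $j$ such that $K_j$ is not contained in an arm, the table records $K_j$, $j^*$ and the applicable condition of Definition~\ref{def:tight}. So $e(R)=1$ by Lemma~\ref{lem:e}.

The second marking is good, except in the last three rows. In those rows it is connected by odd edges, as follows.
\begin{itemize}\itemsep=0pt
\item For $a_3b_4d_3$, the edges $a_3b_4$ and $a_3d_3$ have components of type $A$.
\item For $a_4b_2d_3$, the edge $a_4b_2$ has a component of type $A$. The edge $b_2d_3$ has a component of type $D_5$, in whose highest root both nodes have coefficient $1$.
\item For $a_3a_5b_4$, the edge $a_3a_5$ has a component of type $A$. The edge $a_5b_4$ has a component of type $E_6$ with unmarked part $A_1^2A_2$.
\end{itemize}
So $f(R)=1$ in every row, by Proposition~\ref{prop:good} or Lemma~\ref{lem:f}. We conclude as in Case~$c_1$.

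Case $c_4$. Let $\Delta=E_8$ and let $J$ be one of the classes in Table~\ref{tab.3}. Each marking is a path. Its inner nodes $j$ have $K_j$ inside an arm, except for $j=a_4$ when $b_2$ is marked. In that case $K_j=D_5$, $j^*=j$ and $3\nmid4$. So all inner nodes are tight and $e(R)=1$.

The odd edges listed in the table have components of type $A$, except for $a_4b_2$. Its component has type $E_6$, and both nodes have coefficient $1$ in the highest root. These edges leave two components, so $f(R)\le2$.

Since $J$ contains $D_4$, the set $R$ is a quotient of $F_4$. As $e(R)=1$, the inner product is the one inherited from $F_4$, up to a factor. We claim that the restrictions of $F_4(1,0)$ and $F_4(0,1)$ are linearly independent solutions of~\eqref{eq:S}. The highest root of $F_4$ has the coefficients $2,3,4,2$, and at least one of the first three simple roots is not killed. All roots having the maximal coefficient at that simple root are long. So some vector of $R$ comes only from long roots. On the other hand, some short root is not killed, because the short roots span. This proves the claim. Hence $c$ is the restriction of $F_4(p,q)$ for some real $p,q$.
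\end{proof}

The proof shows that, apart from the two classical families, continuous parameters occur only in rank at most four.

\begin{coro}\label{cor}
An irreducible positive trigonometric $\vee$-system of rank at least five is similar to $A_n(m)$, to $BC_n(m;r,s)$, or to the restriction of a root system with constant multiplicities given by one of the thirteen quotients
\[
\begin{array}{ll}
E_6/J, & J=\emptyset,\ A_1;\\
E_7/J, & J=\emptyset,\ A_1,\ A_1^2,\ A_2;\\
E_8/J, & J=\emptyset,\ A_1,\ A_1^2,\ A_2,\ A_1^3,\ A_1A_2,\ A_3 .
\end{array}
\]
\end{coro}

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
system & inner product & vectors & multiplicity\\ \hline\hline
$A_n(m)$ & $|e_i|^2=1/m_i$, $i\le n+1$ & $e_i-e_j$ & $m_im_j$\\ \hline
$BC_n(m;r,s)$ & $|e_i|^2=1/m_i$, $i\le n$ & $e_i\pm e_j$ & $m_im_j$\\
 & & $e_i$ & $rm_i$\\
 & & $2e_i$ & $m_i(m_i+s)/2$\\ \hline
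$D(\lambda_1,\lambda_2,\lambda_3)$ & $|e_i|^2=\lambda_i$, $i\le3$ & $e_1\pm e_2\pm e_3$ & $1$\\
 & & $2e_i$ & $(\lambda_1+\lambda_2+\lambda_3-2\lambda_i)/(2\lambda_i)$\\ \hline
$T(\lambda)$ & $E=\langle u_i\rangle\oplus\langle v_j\rangle$ & $u_i+v_j$ & $1$\\
 & $|u_i|^2=1$, $|v_j|^2=\lambda$ & $u_i-u_j$ & $(2\lambda-1)/3$\\
 & & $v_i-v_j$ & $(2-\lambda)/(3\lambda)$\\ \hline
$AB(\lambda)$ & $E=\langle e_1,e_2,e_3\rangle\oplus\langle e_4\rangle$ & $\frac12(e_1\pm e_2\pm e_3\pm e_4)$ & $1$\\
 & $|e_i|^2=1$ for $i\le3$ & $e_i$, $i\le 3$ & $(1+\lambda)/2$\\
 & $|e_4|^2=\lambda$ & $e_i\pm e_j$, $i<j\le3$ & $(\lambda-1)/4$\\
 & & $e_4$ & $(3-\lambda)/(2\lambda)$\\ \hline
$G(\lambda)$ & $E=\langle u_i\rangle\oplus\langle e\rangle$ & $u_i\pm e$ & $1$\\
 & $|u_i|^2=1$, $|e|^2=\lambda$ & $u_i-u_j$ & $(2\lambda-1)/3$\\
 & & $u_i$ & $2\lambda+1$\\
 & & $e$ & $(2\lambda+1)/\lambda$\\
 & & $2e$ & $(1-\lambda)/(2\lambda)$\\ \hline
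$F_4(p,q)$ & standard & long roots; short roots & $p$; $q$\\ \hline
$E_6$, $E_7$, $E_8$ & standard & roots & $1$\\ \hline
\end{tabular}
\caption{The systems of Theorem~\ref{thm:main}. The $e_i$ are pairwise orthogonal, the sums are orthogonal, and $u_1+u_2+u_3=v_1+v_2+v_3=0$. The parameters $m_i,\lambda_i,\lambda$ are positive, and $p,q,r,s$ are real.}
\label{tab.1}
\end{table}

\begin{table}[p]
\centering
\begin{tabular}{l|l|l|l|l}
$\Delta$ & $J$ & first marking & $j$: $K_j$, $j^*$, condition & second marking\\ \hline\hline
$E_7$ & $A_1^2A_2$ & $a_1a_3b_3b_1$ & $a_3$ and $b_3$: $A_4$, $o$, (1) & $a_1a_3ob_3$\\
$E_7$ & $A_1A_2^2$ & $a_1a_3b_3$ & $a_3$: $A_4$, $o$, (1) & $a_3ob_3$\\ \hline
$E_8$ & $A_2^2$ & $a_1a_2a_3od_3$ & $o$: $A_5$, $o$, (1) & $a_1a_2a_5od_3$\\
$E_8$ & $A_1^4$ & $a_1a_3a_5ob_2$ & $o$: $A_3$, $o$, (2) & $a_1a_3a_5ob_4$\\
$E_8$ & $A_1^3A_2$ & $a_1a_3a_5o$ & & $a_3a_5ob_4$\\
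$E_8$ & $A_1A_2^2$ & $a_1a_2a_3o$ & & $a_2a_5od_3$\\
$E_8$ & $A_1^2A_3$ & $a_1a_3a_5b_2$ & $a_5$: $D_5$, $a_5$, (2) & $a_1a_5ob_4$\\
$E_8$ & $A_2A_3$ & $a_1a_2a_5d_3$ & $a_5$: $A_6$, $o$, (2) & $a_1a_5od_3$\\
$E_8$ & $A_2A_4$ & $a_1a_2a_5$ & & $a_5od_3$\\
$E_8$ & $A_1^2A_4$ & $a_1a_3a_5$ & & $a_5ob_4$\\
$E_8$ & $A_1A_2A_3$ & $a_1a_2o$ & & $a_3b_4d_3$\\
$E_8$ & $A_3^2$ & $a_1a_5b_2$ & $a_5$: $D_7$, $a_5$, (2) & $a_4b_2d_3$\\
$E_8$ & $A_1^2A_2^2$ & $a_1a_3o$ & & $a_3a_5b_4$\\ \hline
\end{tabular}
\caption{The quotients of Case $c_3$.}
\label{tab.2}
\end{table}

\begin{table}[p]
\centering
\begin{tabular}{l|l|l}
$J$ & marking & odd edges\\ \hline\hline
$D_4$ & $a_1a_2a_3a_4b_2$ & $a_1a_2$, $a_2a_3$, $a_4b_2$\\
$A_1D_4$ & $a_1a_3a_4b_2$ & $a_1a_3$, $a_4b_2$\\
$D_5$ & $a_1a_2a_3a_4$ & $a_1a_2$, $a_2a_3$\\
$A_2D_4$ & $a_3a_4b_2$ & $a_4b_2$\\
$A_1D_5$ & $a_1a_2a_4$ & $a_1a_2$\\
$E_6$ & $a_1a_2a_3$ & $a_1a_2$\\ \hline
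\end{tabular}
\caption{The quotients $E_8/J$ of Case $c_4$.}
\label{tab.3}
\end{table}

\clearpage
\end{document}
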